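# A short proof of the quantitative stability of spheres in rank one symmetric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Silini's theorem that geodesic spheres in rank one symmetric spaces of non-compact type are quantitatively stable under $C^1$-small volume-preserving perturbations. It uses one exact identity for the perimeter and an elementary spectral gap, and needs no Taylor expansions or representation theory. It holds for all radii, with explicit thresholds and better constants, and the slope need not be small. An independent last section gives a short form of Kalaj's proof that balls are isoperimetric, which covers Silini's small-volume theorem.

## 1. Results

Let $M=\mathbb KH^m$ be a real, complex or quaternionic hyperbolic space, or the Cayley plane. Put $\ell=\dim_{\mathbb R}\mathbb K$ and $n=\ell m\ge2$. The minimum sectional curvature is normalized to $-1$ if $\ell=1$ and to $-4$ otherwise.

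Fix $o\in M$ and let $S$ be the round unit sphere of $T_oM=\mathbb R^n$. Let $B_R$ and $S_R$ be the geodesic ball and sphere of radius $R$ about $o$. Let $0<\lambda_1<\lambda_2<\cdots$ be the distinct eigenvalues of the Laplacian of $S_R$. We regard functions on $S$ as functions on $S_R$, and take the $L^2$ norms $\|u\|$ and $\|\nabla u\|$ in the induced metric of $S_R$.

A set $E$ has *radial function* $f$ about $o$ if $E=\{\exp_o(s\theta):\theta\in S,\ 0\le s<f(\theta)\}$. Its *barycenter* is the minimizer of
$$F(p)=\frac12\int_E\operatorname{dist}(p,x)^2\,dx .$$

**Theorem 1.** *Let $R>0$. Let $E$ have volume $|B_R|$, barycenter $o$, and Lipschitz radial function $R+u$ about $o$. Suppose that*
$$|u|\le\frac{\tanh R}{50n},$$
*and that almost everywhere the outer normal of $E$ makes an angle at most $\pi/4$ with the radial direction. Then*
$$\operatorname{Per}(E)-\operatorname{Per}(B_R)\ge\frac{\lambda_2}{25}\|u\|^2+\frac1{24}\|\nabla u\|^2 .$$

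This gives the main result of Silini [S] in both of its forms.

**Corollary 2.** *Let $0<R\le R_0$ and $Q=n(1+R_0)$. Let $E$ have volume $|B_R|$ and radial function $R(1+\rho)$ about $o$, with $\rho\in C^1(S)$.*

*(a) If $E$ has barycenter $o$ and $\|\rho\|_{C^1(S)}\le 1/(50Q)$, then*
$$\operatorname{Per}(E)-\operatorname{Per}(B_R)\ge\frac{R^2\lambda_2}{25}\|\rho\|^2+\frac{R^2}{24}\|\nabla\rho\|^2. \tag{1}$$

*(b) If $\|\rho\|_{C^1(S)}\le1/(150Q^2)$, then $E$ has a $C^1$ radial function $R(1+\tilde\rho)$ about its barycenter, and (1) holds for $\tilde\rho$. In particular, if $E$ is isoperimetric, it is a geodesic ball.*

Part (a) is [S, Theorem 1.2], which has $48$ and $32$ in place of $25$ and $24$. Part (b) is [S, Theorem 1.1], including the translation to the barycenter that Silini prescribes just after that statement. The translation cannot be omitted: a slightly displaced ball has zero deficit and $\rho\not\equiv0$.

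### Previous work

The Euclidean estimate is due to Fuglede [F], and the real hyperbolic one to Bögelein, Duzaar and Scheven [BDS]. Infinitesimal stability in rank one was proved in [BCE, RT].

Silini's is the only proof I know of Corollary 2 for all $\mathbb K$. It expands the volume to third order and controls the remainders through three lemmas and an intermediate proposition. It takes the spectrum of $S_R$ from the literature, including the Lie-theoretic computation in [BLP]. Kalaj [K1] gave another proof in the complex case, for a different barycenter, also by Taylor expansion.

In 2026 Kalaj [K2] proved the Gromov–Ros conjecture that balls are the only isoperimetric regions of $M$. That theorem has no remainder term, and we do not use it.

### What is new

We keep Fuglede's principle that the two constraints control the two lowest modes. The simplifications are these.

- **There are no remainders.** The deficit and both constraints are written exactly as integrals along rays. The only approximation is that four positive weights vary by at most 5%. The identity for the deficit is the divergence theorem for the unit radial field. Such identities are used in $\mathbb R^n$ in [FJ, HL].
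- **The spectrum is not needed.** The gap $\lambda_2\ge2\lambda_1$ follows in a few lines, for all $\mathbb K$ at once, by restricting polynomials to Hopf fibres. Splitting off the fibre Laplacian is an idea of [BB].
- **The hypotheses are weaker.** Theorem 1 needs no bound on $R$ and allows slope up to $1$. The recentering in (b), which is only indicated in [S], is proved.

Sections 2–4 contain the whole proof. Section 5 treats the remaining theorem of [S].

## 2. Polar coordinates

We use the standard description of $M$; see [H] and the introduction of [BLP]. The Hopf fibration of $S$ is a Riemannian submersion whose fibres are great $(\ell-1)$-spheres. Let $P_\theta$ be the orthogonal projection of $\mathbb R^n$ onto the tangent space of the fibre at $\theta$, so $P=0$ if $\ell=1$. The curvature tensor satisfies
$$-\operatorname{Rm}(\cdot,\theta)\theta=I-\theta\otimes\theta+3P_\theta .$$
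Hence $P$ extends to a matrix $P_x$ of homogeneous quadratic polynomials on $\mathbb R^n$.

In polar coordinates the metric is $dr^2+g_r$. Identify vectors and covectors on $S$ by the round metric. Then the $g_r$-norm of a covector $\xi$ is given by
$$|\xi|_r^2=\frac{|\xi-P\xi|^2}{\sinh^2r}+\frac{|P\xi|^2}{\sinh^2r\cosh^2r}
=\frac{|\xi|^2}{\sinh^2r}-\frac{|P\xi|^2}{\cosh^2r}. \tag{2}$$
The volume element is $A(r)\,dr\,d\theta$, where $A=\sinh^{n-1}r\,\cosh^{\ell-1}r$. Put
$$H=\frac{A'}A=(n-1)\coth r+(\ell-1)\tanh r,$$
$$\lambda=-H'=\frac{n-1}{\sinh^2r}-\frac{\ell-1}{\cosh^2r}=\sum_{i=1}^n|d\theta_i|_r^2, \tag{3}$$
where $\theta_1,\dots,\theta_n$ are the coordinate functions on $S$.

The graph $r=R+u(\theta)$ has area element $A(r)\sqrt{1+|du|_r^2}\,d\theta$. The angle between its normal and $\partial_r$ has tangent $|du|_r$.

Finally, $M$ is simply connected and negatively curved, so
$$\nabla F(p)=-\int_E\exp_p^{-1}x\,dx,\qquad \operatorname{Hess}F\ge|E|\,g. \tag{4}$$

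## 3. Proof of Theorem 1

Let $\mathcal P_k$ be the space of restrictions to $S$ of polynomials of degree at most $k$. Then $\mathcal Y_k=\mathcal P_k\cap\mathcal P_{k-1}^\perp$ is the usual space of spherical harmonics of degree $k$.

**Lemma 3.** *The Laplacian $L$ of $S_R$ preserves each $\mathcal Y_k$. On $\mathcal Y_k$ it satisfies $L\ge k\lambda(R)$, with equality for $k=0,1$. Consequently $L\ge\lambda_2\ge2\lambda(R)$ on $(\mathcal Y_0\oplus\mathcal Y_1)^\perp$.*

*Proof.* The measure of $S_R$ is a constant multiple of $d\theta$. So (2) gives, in terms of the round operators,
$$Lf=-\frac{\Delta f}{\sinh^2R}+\frac{\operatorname{div}(P\nabla f)}{\cosh^2R}.$$
If $f$ is a polynomial of degree at most $k$, then $P_x\nabla f(x)$ is a polynomial field of degree at most $k+1$. It is tangent to all spheres about $0$, so its divergence on $S$ equals its Euclidean divergence and lies in $\mathcal P_k$. Thus the symmetric operator $L$ preserves every $\mathcal P_k$, and hence every $\mathcal Y_k$.

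On each fibre, $f\in\mathcal Y_k$ restricts to a polynomial of degree at most $k$ on a unit $(\ell-1)$-sphere. Its Dirichlet integral there is therefore at most $k(k+\ell-2)$ times the integral of $f^2$, with equality for $k=0,1$. Integrating over the fibres gives
$$\int_S fLf\ge\left(\frac{k(k+n-2)}{\sinh^2R}-\frac{k(k+\ell-2)}{\cosh^2R}\right)\int_Sf^2\ge k\lambda(R)\int_Sf^2,$$
again with equality for $k=0,1$. ∎

*Proof of Theorem 1.* Write $r=R+u$, $N=\int_Su^2\,d\theta$ and $D=\int_S|du|_R^2\,d\theta$. Then $\|u\|^2=A(R)N$ and $\|\nabla u\|^2=A(R)D$.

**The weights.** By Section 2, each of the positive functions
$$A(s),\qquad sA(s),\qquad |\xi|_s^2\ \ (\xi\ne0),\qquad \lambda(s)$$
has logarithmic derivative at most $2n\coth s$ in absolute value. If $|s-R|\le\tanh R/(50n)$, then $\tanh s\ge0.99\tanh R$. So in this range each logarithm differs from its value at $R$ by at most $0.04/0.99$, and *each weight lies between $0.95$ and $1.05$ times its value at $R$.*

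**The constraints.** For $j=0,1$ put
$$w_j(\theta)=\int_R^{r(\theta)}\frac{s^jA(s)}{R^jA(R)}\,ds,\qquad\text{so that}\quad |w_j-u|\le\frac{|u|}{20}. \tag{5}$$
The volume condition says exactly that $w_0\perp\mathcal Y_0$. By (4), the barycenter condition says exactly that $w_1\perp\mathcal Y_1$. So the projection of $u$ onto $\mathcal Y_j$ equals that of $u-w_j$, and its square has integral at most $N/400$. Lemma 3 now gives
$$D\ge0.995\,\lambda_2N\ge1.99\,\lambda(R)N. \tag{6}$$

**The deficit.** Since $A(r)-A(R)=\int_R^rHA\,ds$ and $\int_Sw_0=0$,
$$\operatorname{Per}(E)-\operatorname{Per}(B_R)=\int_SA(r)\Big(\sqrt{1+|du|_r^2}-1\Big)d\theta-\int_S\int_R^r\big(H(R)-H(s)\big)A(s)\,ds\,d\theta .$$
In the first term, $|du|_r\le1$ and $\sqrt{1+x}-1\ge2x/5$ on $[0,1]$. In the second, $|H(R)-H(s)|\le1.05\,\lambda(R)|s-R|$, because $H'=-\lambda$. Therefore, by (6),
$$\frac{\operatorname{Per}(E)-\operatorname{Per}(B_R)}{A(R)}\ge\frac25(0.95)^2D-\frac{(1.05)^2}2\lambda(R)N\ge(0.361-0.2771)D\ge\frac D{12}.$$
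By (6) again, $D/12\ge D/24+\lambda_2N/25$. ∎

## 4. Proof of Corollary 2

Let $u=R\rho$ and $\varepsilon=\|\rho\|_{C^1(S)}$. In both parts $\varepsilon\le1/(50Q)\le1/100$. From $s\coth s\le1+s$ and (2) we get
$$|u|\le\frac R{50Q}\le\frac{\tanh R}{50n},\qquad |du|_{R+u}\le\frac{\varepsilon R}{R+u}\le\frac1{99}. \tag{7}$$
So Theorem 1 gives (a).

For (b), let $p$ be the barycenter and $\delta=\operatorname{dist}(o,p)$. The bound in (5) used only the size of $u$. Together with (4) it gives
$$|E|\,\delta\le|\nabla F(o)|=RA(R)\Big|\int_Sw_1\theta\,d\theta\Big|\le1.05\,\varepsilon R\cdot RA(R)|S| .$$
Integrating $(sA)'=(1+sH)A\le2QA$ over $[0,R]$ gives $RA(R)|S|\le2Q|E|$. Hence $\delta\le2.1\,Q\varepsilon R\le R/100$. In particular $p\in E$, and every $x\in\partial E$ satisfies
$$|\operatorname{dist}(p,x)-R|\le\varepsilon R+\delta\le3Q\varepsilon R\le\frac R{50Q}\le\frac{\tanh R}{50n}.$$

By comparison with a Euclidean triangle, the radial directions from $o$ and from $p$ make an angle at most $\arcsin(1/99)$ at $x$. By (7), the outer normal at $x$ therefore makes an angle less than $\pi/4$ with the radial direction from $p$.

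So each ray from $p$ crosses $\partial E$ transversally and only outwards, hence exactly once. By the implicit function theorem, $E$ has a $C^1$ radial function about $p$. We have checked the hypotheses of Theorem 1 at $p$, and (1) follows for $\tilde\rho$. If $E$ is isoperimetric, the left side of (1) is at most $0$, so $\tilde\rho=0$. ∎

## 5. Balls are isoperimetric

Silini deduces from his stability theorem that balls of small volume are the unique isoperimetric regions [S, Theorem 1.3]. His argument uses the Euclidean quantitative isoperimetric inequality and regularity theory for almost-minimizers. Neither is needed for the following stronger statement.

**Theorem 4** (Kalaj [K2]). *For every volume, geodesic balls are, up to null sets, the only minimizers of perimeter among sets of finite perimeter in $M$.*

The strategy below is Kalaj's: deform a minimizer along the rays from a balanced center, proportionally to $\theta_i$, and sum the $n$ second variations. His deformations are only bi-Lipschitz at the center, and he checks the sign by three separate polynomial computations. Our change is to use the radial speed $\sinh^2r$ and the arithmetic–geometric mean inequality. The deformations become smooth, and one factorization gives the sign for every $\mathbb K$.

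We quote two general facts.

- In a complete noncompact manifold with cocompact isometry group, perimeter minimizers exist for every volume [Mo; R, Chapter 4]. Every minimizer is bounded up to a null set [N, Theorem 3].
- If $E$ is a bounded set of finite perimeter with unit normal $\nu$, and $\Phi$ is a diffeomorphism defined near $\overline E$, then $\operatorname{Per}(\Phi(E))=\int_{\partial^*E}|\det D\Phi|\,|D\Phi^{-T}\nu|$ [Ma, §17.1].

*Proof.* Let $E$ be a bounded minimizer with $|E|=|B_R|$. Put
$$V(r)=\int_0^rA,\qquad q=\sinh^2r,\qquad \mu=\frac{q'}q=2\coth r,\qquad \psi=\frac{(qA)'}A=q(\mu+H).$$

**The deformations.** Choose $o$ to minimize the smooth proper function $p\mapsto\int_E\int_0^{\operatorname{dist}(p,x)}\psi(s)\,ds\,dx$. Its gradient vanishes at $o$, so $\int_E\psi(r)\theta_i=0$ for every $i$. Define $r_\tau$ and $\Phi^i_t$ by
$$V(r_\tau)=V(r)+\tau q(r)A(r),\qquad \Phi_t^i(r,\theta)=(r_{t\theta_i},\theta). \tag{8}$$
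The functions $V/r^n$ and $qA/(rV)$ are smooth, positive and even in $r$. Thus $z=V(r)^{1/n}\theta$ is a smooth chart, and in it $\Phi^i_t(z)=(1+t\theta_iqA/V)^{1/n}z$ is smooth in $(t,z)$, also at $o$.

For small $t$, $\Phi^i_t$ is therefore a diffeomorphism near $\overline E$. By (8) its Jacobian is $1+t\theta_i\psi$, so it preserves the volume of $E$. Let $J_i(t)$ be the integrand in the formula for $\operatorname{Per}(\Phi^i_t(E))$. Minimality gives
$$\int_{\partial^*E}\sum_iJ_i''(0)\ge0. \tag{9}$$

**The sum of second variations.** Fix a point of $\partial^*E\setminus\{o\}$ and write the unit conormal as $c\,dr+\xi$, where $c^2+|\xi|_r^2=1$. Put $\tau=t\theta_i$ and $a(\tau)=A(r_\tau)/A(r)$. Differentiating (8) gives $a\,d(r_{t\theta_i})=(1+\tau\psi)\,dr+tq\,d\theta_i$. Hence
$$J_i^2=c^2a^2+\big|(1+\tau\psi)\xi-tcq\,d\theta_i\big|_{r_\tau}^2 .$$
We have $2J_i\le G_i:=a+J_i^2/a$, with equality at $t=0$, so $2J_i''(0)\le G_i''(0)$. Set
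$$\xi_1=\xi-P\xi,\quad \xi_2=P\xi,\qquad y_j(r)=\frac{\sinh jr}{j},\qquad b_j(\tau)=\frac{(1+\tau\psi)^2\,y_j(r)^2}{a(\tau)\,y_j(r_\tau)^2}\quad(j=1,2).$$
By (2),
$$G_i=(1+c^2)a+\sum_j|\xi_j|_r^2\,b_j-2tcq\,\frac{1+\tau\psi}a\langle\xi,d\theta_i\rangle_{r_\tau}+\frac{t^2c^2q^2}a|d\theta_i|_{r_\tau}^2 .$$

Let dots denote $\tau$-derivatives at $0$. From (8), $\dot r=q$, $\ddot r=-Hq^2$ and $\ddot a=-q^2\lambda$. The second $t$-derivative at $0$ of the mixed term is linear in $\theta_i\,d\theta_i$, and $\sum_i\theta_i\,d\theta_i=0$. Using $\sum_i\theta_i^2=1$ and (3), we obtain
$$\sum_iG_i''(0)=-(1+c^2)q^2\lambda+\sum_j|\xi_j|_r^2\,\ddot b_j+2c^2q^2\lambda=\sum_j|\xi_j|_r^2\,(\ddot b_j-q^2\lambda).$$

Put $\kappa=y_j'/y_j$, so that $\kappa'+\kappa^2=j^2$. The first two derivatives of $\log b_j$ at $0$ are
$$q(2\mu+H-2\kappa)\qquad\text{and}\qquad q^2\big[\lambda-2\kappa'+H(H+2\kappa)-2(\mu+H)^2\big].$$
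Adding the square of the first to the second gives
$$\ddot b_j-q^2\lambda=2q^2\big[(\mu-\kappa)(\mu-3\kappa)-H\kappa-j^2\big].$$
Since $\kappa$ is $\coth r$ or $\coth r+\tanh r$, we have $\kappa\le\mu\le2\kappa$. So the bracket is at most $-1$, and
$$\sum_iJ_i''(0)\le-q^2|\xi|_r^2 .$$

**Conclusion.** By (9), $\xi=0$ almost everywhere on $\partial^*E$. Thus the angular distributional derivatives of $\chi_E$ vanish. As $S$ is connected, $E=\{r\in I\}$ up to a null set. The set $I$ is bounded and has locally finite perimeter in $(0,\infty)$, so we may take it to be a locally finite union of nondegenerate intervals.

Let $R'=\sup I$. Then $E\subset B_{R'}$ up to a null set, and $\operatorname{Per}(B_{R'})\le\operatorname{Per}(E)\le\operatorname{Per}(B_R)$. Since $A$ is strictly increasing, $R'\le R$. As $|E|=|B_R|$, it follows that $E=B_R$ up to a null set. ∎
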